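# A short, classification-free proof of the opposition theorem for twin buildings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devillers, Parkinson and Van Maldeghem proved that no automorphism of a thick, irreducible, locally finite, 2-spherical twin building of rank at least 3 maps every residue of a fixed proper type to an opposite residue. We give a short proof from textbook facts. One trace computation modulo $p$ treats all generalised polygons at once, including projective planes. The prime $p$ is found without the Moufang property, the Feit–Higman theorem or the Fong–Seitz classification.

## 1. Introduction

As in [DPV], $(W,S)$ is an irreducible Coxeter system of finite rank throughout. Let $\Delta$ be a twin building of type $(W,S)$, and let $J\subseteq S$ be nonempty. We prove the main theorem of [DPV] and its more precise form.

**Theorem A** ([DPV, Theorem 1.2]). *If $\Delta$ is thick, locally finite, 2-spherical and of rank at least 3, then no automorphism of $\Delta$ maps every $(S\setminus J)$-residue to an opposite residue.*

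**Theorem B** ([DPV, Theorem 5.1]). *The same conclusion holds whenever some residue of $\Delta$ is a finite thick generalised $m$-gon, $m\ge3$, whose two parameters are not coprime.*

The restriction $m\geq 3$ is implicit in [DPV], whose proof treats $m=3,4,6,8$.

### Previous work

The proof in [DPV] first reduces to automorphisms that map every chamber to an opposite. It then has three ingredients.

1. Rank 2 residues are Moufang [Ti], so the Fong–Seitz classification [FS] shows that their parameters have a common prime divisor.
2. By Feit–Higman, $m\in\{3,4,6,8\}$. For $m=4,6,8$, the proof quotes eigenvalue results of Temmermans, Thas and Van Maldeghem [TTV], which extend those of Benson [Be].
3. For $m=3$, every duality has an absolute point. This is proved by a minimal counterexample argument in three cases. It uses arithmetic conditions on dualities, the classification of involutory collineations, and Baer's theorems on polarities.

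Parkinson, Temmermans and Van Maldeghem [PTV] later systematised the eigenvalue method and removed the hypothesis on the parameters for hexagons and octagons. They quote [DPV] for planes and for higher rank. I know of no other proof of Theorem A.

### What is new

The theorems are those of [DPV]. The contribution is the proof.

* Ingredients 2 and 3 are replaced by one observation: a certain matrix over $\mathbb F_p$ has all its high powers equal to the all-ones matrix, and so has trace 1 (§4). The argument is the same for every $m$.
* The Fong–Seitz classification is replaced by a commutator argument valid in any finite connected graph of minimum valency at least 3 (§5).
* That argument needs only a weak consequence of the Moufang property, which we prove directly (§6). A reader willing to quote the Moufang property, as [DPV] does, can omit §6.

We also shorten the reduction to chambers (§3).

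Several ideas have precedents. Section 3 uses the same adjacent-chamber step as [DPV]. Counting by traces is classical, and I claim no novelty for the special cases of Proposition 3 concerning planes and quadrangles; compare [HNST, Be]. Section 5 is in the spirit of the Thompson–Wielandt theorem; see [VW] for weak Moufang conditions in finite polygons. The composition of projections in §6 is the device underlying Tits' extension theorem [Ti].

## 2. Conventions and standard facts

We write $\delta$ for Weyl distance and $\delta^*$ for codistance. Two chambers are *opposite* if their codistance is 1. Two residues are *opposite* if they have the same type and contain opposite chambers. An automorphism of $\Delta$ preserves opposition and takes $s$-adjacent chambers to $\sigma(s)$-adjacent chambers, for some diagram automorphism $\sigma$.

The $s$-panel of a chamber $c$ is $P_s(c)$. The set of letters in any reduced word for $w\in W$ is $\operatorname{supp}(w)$.

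We regard a spherical rank 2 residue as a generalised $m$-gon, that is, a bipartite graph of diameter $m$ and girth $2m$. Its vertices are the panels and its edges are the chambers. If it is thick, the valency is constant on each of the two vertex classes. The *parameters* are these two valencies minus 1.

We use the following basic facts from [AB, §5.8].

**(F1) Codistance** (the axioms and Lemma 5.139). If $\delta^*(c,d)=w$ and $c'$ is $s$-adjacent to $c$, then $\delta^*(c',d)\in\{w,sw\}$, and the value $sw$ occurs for some $c'$. The symmetric statement holds in the second variable. In particular, all codistances between opposite residues of type $I$ lie in $W_I$.

**(F2) Projections** (Lemma 5.149 and Proposition 5.152). Let $X,Y$ be opposite residues of spherical type $I$, and let $w_I$ be the longest element of $W_I$. Then $\operatorname{proj}_X:Y\to X$ is an isomorphism that conjugates types by $w_I$, and
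$$\delta^*(x,y)=\delta(x,\operatorname{proj}_Xy)\,w_I\qquad(x\in X,\ y\in Y).$$

**(F3) Twin apartments** (Lemma 5.173, Proposition 5.179 and Lemma 5.198; used only in §6).

* Any two chambers lie in a twin apartment $\Sigma$.
* Each $c\in\Sigma$ has a unique opposite $\bar c\in\Sigma$, and $c\mapsto\bar c$ preserves $s$-adjacency for every $s$.
* If $X$ is a spherical residue containing $c\in\Sigma$, then $\operatorname{proj}_X\bar c$ is the chamber opposite $c$ in the apartment $\Sigma\cap X$ of $X$.
* Let $\alpha$ be a root of one half of $\Sigma$, and let $P$ be a panel with exactly one chamber in $\alpha$. Then each chamber of $P$ lies together with $\alpha$ in some twin apartment.

We also use one standard fact about finite groups [Is, Chapters 2 and 9].

**(F4)** The normal closure of a simple subnormal subgroup $L$ of a finite group $B$ is either a $p$-group for some prime $p$, or a minimal normal subgroup of $B$.

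Indeed, if $|L|=p$ then $L\le O_p(B)$. If $L$ is nonabelian, its normal closure is the direct product of its conjugates, which $B$ permutes transitively.

## 3. From residues to chambers

**Lemma 1.** *Let $I\subseteq S$, $w\in W_I$, $r\in S\setminus I$ and $r'\in S$. If $rwr'\in W_I$, then $r'=r$ and $r$ commutes with every element of $\operatorname{supp}(w)$.*

*Proof.* Write $rw=vr'$ with $v\in W_I$. Comparing supports gives $r'=r$ and $\operatorname{supp}(v)=\operatorname{supp}(w)$. So $rw$ has a reduced word whose only $r$ comes first, and another whose only $r$ comes last. By Tits' solution of the word problem [AB, Theorem 2.33], these words are connected by braid moves.

Braid moves preserve the property "$r$ occurs exactly once and commutes with every letter to its left". Indeed, in a word with this property, a braid move involving $r$ can only exchange it with a commuting letter. The first word has the property, so the second does too. ∎

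**Proposition 2.** *If an automorphism $\theta$ maps every $(S\setminus J)$-residue to an opposite, then it preserves types and maps every chamber to an opposite.*

*Proof.* The hypothesis forces $\theta$ to interchange the halves of $\Delta$. Put
$$w_c=\delta^*(c,\theta c),\qquad I=\bigcup_c\operatorname{supp}(w_c).$$
By (F1), $I\subseteq S\setminus J$, so $I\ne S$.

Let $r\in S\setminus I$ and let $c$ be any chamber. Choose $c'$ that is $r$-adjacent to $c$ with $\delta^*(c',\theta c)=rw_c$. Then $w_{c'}\in\{rw_c,\ rw_c\sigma(r)\}$. Since $rw_c\notin W_I$, we have $rw_c\sigma(r)\in W_I$. By Lemma 1, $\sigma(r)=r$ and $r$ commutes with every element of $\operatorname{supp}(w_c)$.

Thus $S\setminus I$ commutes elementwise with $I$. Irreducibility gives $I=\varnothing$. Hence $w_c=1$ for all $c$, and $\sigma$ is the identity. ∎

## 4. A trace modulo $p$

**Proposition 3.** *Let $\Gamma$ be a finite generalised $m$-gon in which every valency is $1$ modulo a prime $p$. Let $V$ be one of its two vertex classes, and let $\varphi$ be any automorphism of the graph $\Gamma$. Then*
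$$\#\{x\in V:\operatorname{dist}(x,\varphi x)\le2\}\equiv1\pmod p.$$

*Proof.* Let $A$ be the adjacency matrix of $\Gamma$ over $\mathbb F_p$. We claim that for all $k\ge 0$,
$$A^k(x,y)=\begin{cases}1&\text{if }\operatorname{dist}(x,y)\le k\text{ and }\operatorname{dist}(x,y)\equiv k\pmod 2,\\0&\text{otherwise.}\end{cases}\tag{1}$$
This is clear for $k=0$, and entries of the wrong parity always vanish. For the right parity, induction shows that $A^{k+1}(x,y)$ counts, modulo $p$, the neighbours of $y$ within distance $k$ of $x$. There are none if $\operatorname{dist}(x,y)>k+1$. There is exactly one if $\operatorname{dist}(x,y)=k+1<m$. In the remaining cases every neighbour of $y$ qualifies, and the count is again 1 modulo $p$. This proves (1).

Put $\varepsilon=2$ if $\varphi V=V$, and $\varepsilon=1$ otherwise. Define a $V\times V$ matrix by
$$M(x,y)=A^\varepsilon(x,\varphi y).$$
By (1), $\operatorname{tr}M$ is the required count modulo $p$.

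Since $\varphi$ is an automorphism, $M^k(x,y)=A^{\varepsilon k}(x,\varphi^ky)$. So by (1), $M^k$ is the all-ones matrix $E$ for every $k\ge m$. As $M^{m+1}=M^m$, every eigenvalue of $M$ is 0 or 1. Hence $\operatorname{tr}M=\operatorname{tr}M^m=\operatorname{tr}E$. Finally $E^2=M^{2m}=E$, so $E$ is an idempotent of rank one and has trace 1. ∎

In particular, every duality of a finite projective plane has an absolute point: take for $p$ any prime dividing the order.

**Proof of Theorem B.** Suppose $\theta$ maps every $(S\setminus J)$-residue to an opposite. Let $R$ be the given residue, and let $p$ be a prime dividing both its parameters. By Proposition 2, $\theta R$ is opposite $R$ and $\delta^*(c,\theta c)=1$ for all $c$. By (F2), $\varphi=\operatorname{proj}_R\circ\,\theta$ is an automorphism of $R$ that moves every chamber to gallery distance $m$.

By Proposition 3, some vertex $x$ of $R$ satisfies $\operatorname{dist}(x,\varphi x)\le2$. Let $c$ be the first edge of a shortest path from $x$ to $\varphi x$, or any edge at $x$ if $\varphi x=x$. Since $\varphi c$ is an edge at $\varphi x$, the gallery distance from $c$ to $\varphi c$ is at most $2<m$. This is a contradiction. ∎

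## 5. Finding the prime

Let $\Gamma$ be a graph and let $G=\operatorname{Aut}\Gamma$. Write $\Gamma(x)$ for the set of neighbours of $x$, and $K_x$ for the pointwise stabiliser of $\{x\}\cup\Gamma(x)$. For an edge $xy$, let $G_{xy}$ be the subgroup fixing both ends. Note that $K_y$ is normal in $G_{xy}$. Consider the condition

> **(T)** For every path $(x,y,z)$ with $x\neq z$, the group $K_x\cap K_y$ is transitive on $\Gamma(z)\setminus\{y\}$.

**Proposition 4.** *Let $\Gamma$ be a finite connected graph with all valencies at least 3, satisfying (T). Then for some prime $p$, both ends of some edge have valency $1$ modulo $p$.*

*Proof.* By (T), the groups $G_{yz}$ are nontrivial. Choose a minimal nontrivial subnormal subgroup $L$ of one of them. It is simple.

If $L\le K_y$, then $L$ is subnormal in $K_y$, and hence in $G_{xy}$ for every $x\in\Gamma(y)$. If this happened at both ends of every edge so reached, connectedness would give $L=1$. We may therefore choose the edge $yz$ so that $L$ is subnormal in $G_{yz}$ and some $n\in L$ moves some $x\in\Gamma(y)$. Let $N$ be the normal closure of $L$ in $G_{yz}$.

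For $k\in K_{nx}\cap K_y$ we have $n^{-1}k^{-1}n\in K_x\cap K_y$. So the commutator $kn^{-1}k^{-1}n$ lies in $N\cap K_y$ and acts on $\Gamma(x)$ as $k$ does. By (T) for the path $(nx,y,x)$,
$$N\cap K_y\ \text{ is transitive on }\ \Gamma(x)\setminus\{y\}.\tag{2}$$
Thus $1<N\cap K_y<N$, and $N$ is not a minimal normal subgroup of $G_{yz}$. By (F4), $N$ is a $p$-group. By (2), $p$ divides $|\Gamma(x)|-1$.

By (T) for a path ending in $z,y$, the group $G_{yz}$ is transitive on $\Gamma(y)\setminus\{z\}$. The orbits of its normal $p$-subgroup $N$ on this set therefore all have the same size. That size exceeds 1, because $n$ moves $x$. So $p$ also divides $|\Gamma(y)|-1$. ∎

**Proposition 5.** *Let $\Delta$ be thick and 2-spherical. Let $r,s,t\in S$ be distinct, with $st\ne ts$, and suppose that $r$ fails to commute with at least one of $s,t$. Then every $\{s,t\}$-residue satisfies (T).*

This is immediate from the Moufang property: use the root group of a root beginning $(z,y,x,\dots)$. We prove it without that property in §6.

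**Proof of Theorem A.** The Coxeter diagram is connected and has at least three nodes, so there are $r,s,t$ as in Proposition 5. An $\{s,t\}$-residue is a finite thick generalised $m$-gon with $m\ge3$, and it satisfies (T). By Proposition 4, its parameters have a common prime divisor. Apply Theorem B. ∎

## 6. Direct proof of Proposition 5

Suppose $Y$ and $Y'$ are both opposite a spherical residue $X$. By (F2), matching chambers with the same projection on $X$ gives a type-preserving isomorphism $Y\to Y'$. We call it *transport via $X$*. It sends each chamber to the unique chamber with the same codistances to all chambers of $X$.

Let $R$ be an $\{s,t\}$-residue and let $(x,y,z)$ be a path in its graph. By symmetry we may assume that $y$ is an $s$-panel. Let $c$ and $c_0$ be the chambers $xy$ and $yz$, and let $e_1,e_2\in P_t(c_0)\setminus\{c_0\}$. We need an automorphism of $R$ that fixes $P_s(c)\cup P_t(c)$ pointwise and takes $e_1$ to $e_2$.

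By thickness, there are three distinct chambers $c,c',b$ in $P_r(c)$. Let $R'$ be the $\{s,t\}$-residue of $c'$. We construct isomorphisms $\phi_1,\phi_2:R\to R'$ that satisfy $\phi_1(e_1)=\phi_2(e_2)$ and agree on $P_s(c)\cup P_t(c)$. Then $\phi_2^{-1}\phi_1$ is the required automorphism.

**Step 1: two twin apartments.** Let $\Sigma_1$ be a twin apartment containing $c'$ and $e_1$. It contains the minimal gallery $(c',c,c_0,e_1)$ of type $(r,s,t)$. Let $\alpha$ be the root of that half of $\Sigma_1$ which contains $c_0$ but not $e_1$. It contains $c$ and $c'$. By (F3), some twin apartment $\Sigma_2$ contains $\alpha$ and $e_2$.

With $c'$ as base chamber, the reflection in the wall of $\alpha$ is $r(sts)r$. Since $\operatorname{supp}(sts)=\{s,t\}$, this reflection lies in neither $W_{\{r,s\}}$ nor $W_{\{r,t\}}$. By Lemma 1, it does not lie in $W_{\{s,t\}}$ either. So if $X$ is the residue of $c'$ of any of these three types, then $\Sigma_1\cap X\subseteq\alpha$. Hence
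$$\Sigma_1\cap X=\Sigma_2\cap X.\tag{3}$$

**Step 2: the isomorphisms.** For $j=1,2$, let $d_j,d_j'$ be the opposites of $c,c'$ in $\Sigma_j$. They lie in one $r$-panel. Let $f_j$ be the projection of $b$ on that panel. By (F2), $f_j$ is opposite both $c$ and $c'$. So the $\{s,t\}$-residue $Q_j$ of $f_j$ is opposite both $R$ and $R'$. Let $\phi_j:R\to R'$ be transport via $Q_j$.

Two elements of $W_{\{s,t\}}$ cannot differ by a factor $r$. Hence (F1) gives
$$\begin{aligned}
\delta^*(c,\cdot)&=\delta^*(c',\cdot)&&\text{on }Q_j,\\
\delta^*(\cdot,f_j)&=\delta^*(\cdot,d_j)&&\text{on }R,\\
\delta^*(\cdot,f_j)&=\delta^*(\cdot,d_j')&&\text{on }R'.
\end{aligned}$$
The first equation shows that $\phi_j(c)=c'$. The other two show that $\phi_j(\operatorname{proj}_Rd_j)=\operatorname{proj}_{R'}d_j'$.

By (F3), these two projections are the chambers opposite $c$ in $\Sigma_j\cap R$ and opposite $c'$ in $\Sigma_j\cap R'$. Opposite chambers of a polygon lie in a unique apartment, so $\phi_j(\Sigma_j\cap R)=\Sigma_j\cap R'$. Thus $\phi_j(e_j)$ is the chamber $e$ of $\Sigma_j\cap R'$ with $\delta(c',e)=st$. By (3), $\phi_1(e_1)=\phi_2(e_2)$.

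**Step 3: agreement on the panels of $c$.** Let $i\in\{s,t\}$, and let $X$ be the $\{r,i\}$-residue containing $c$ and $c'$. Let $\psi$ be transport via $X$ from the $\{r,i\}$-residue of $d_1$ to that of $d_2$. By (F3) and (3), $\operatorname{proj}_Xd_1=\operatorname{proj}_Xd_2$, so $\psi(d_1)=d_2$. Since $\psi$ preserves types and codistance to $b$, also $\psi(f_1)=f_2$.

Given $a\in P_i(c)$, choose $h\in P_i(f_1)$ with $\delta^*(a,h)=i$. Then $\psi(h)\in P_i(f_2)$, and $\phi_1(a),\phi_2(a)\in P_i(c')\subseteq X$. Because transports preserve codistances,
$$\begin{aligned}
\delta^*(\phi_1(a),\psi(h))&=\delta^*(\phi_1(a),h)=\delta^*(a,h)=i,\\
\delta^*(\phi_2(a),\psi(h))&=\delta^*(a,\psi(h))=\delta^*(a,h)=i.
\end{aligned}$$
By (F2), only one chamber of $P_i(c')$ is at codistance $i$ from $\psi(h)$. Hence $\phi_1(a)=\phi_2(a)$. ∎
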